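\documentclass[10pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Sublinear recurrence and differentiable models]{Sublinear recurrence and
differentiable models for infinite-measure preserving $\mathbb{Z}^{k}$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman showed that some infinite-measure preserving $\Z^2$ actions have no model by
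diffeomorphisms of a compact manifold. We find the exact rate of recurrence at which
this phenomenon begins. An ergodic $\Z^k$ action and all its ergodic extensions have
$C^1$ models if and only if typical orbits make $o(n)$ visits to a set of finite measure
in the cube of radius $n$. We also show that slow entropy greater than one is not an
obstruction, which settles a question left open by Hochman, and that an action of slow
entropy zero may have no model.
\end{abstract}
\maketitle

\section{Introduction}

By an \emph{i.m.p.\ action} we mean a free ergodic action $T=(T^u)_{u\in\Z^k}$ on a
standard Borel space $\Omega$ which preserves an infinite, $\sigma$-finite, non-atomic
measure $\mu$. A \emph{$C^r$ model} of $T$ is an isomorphic action by $C^r$
diffeomorphisms of a compact manifold. As in \cite{H12}, the invariant Borel measure of
the model need not be smooth or locally finite. A \emph{Lipschitz model} is defined in
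the same way, using Lipschitz maps of a compact metric space of finite upper box
dimension. Every $C^1$ model is a Lipschitz model.

When $k=1$, Krengel's generator theorem \cite{Kr} places every i.m.p.\ action inside a
horseshoe. Hochman \cite{H12}, building on the work of Katok and Thouvenot \cite{KT} on
finite measures, constructed an i.m.p.\ $\Z^2$-action with no Lipschitz model. As far as
we know this is still the state of the problem (see the survey \cite{KKW}), and no
general sufficient condition for a differentiable model has been available when $k\geq2$.
Realization with a smooth positive invariant volume is a different problem, for which a
counterexample in finite measure was recently announced \cite{OAI}.

In this paper we determine how far the one-dimensional result extends. Let
$\|\cdot\|$ be the maximum norm, let $Q_n=\{u\in\Z^k:\|u\|\leq n\}$, and for
$0<\mu(A)<\infty$ write
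\[
R_n(A,x)=\{u\in Q_n\,:\,T^ux\in A\}.
\]

\begin{defn}
$T$ has \emph{sublinear recurrence} if $|R_n(A,x)|/n\to0$ for a.e.\ $x$.
\end{defn}

The choice of $A$ is immaterial, because the ratio ergodic theorem \cite{H10} gives
$|R_n(A,x)|/|R_n(B,x)|\to\mu(A)/\mu(B)$ a.e. An \emph{extension} of $T$ is an i.m.p.\
action which admits an equivariant measure-preserving map to $(\Omega,\mu)$. It has the
same return sets as $T$. One example is the product of $T$ with a Bernoulli shift, which
is ergodic because Bernoulli shifts are mildly mixing \cite{SW}. Our main result is:

\begin{thm}\label{thm:main}
For an i.m.p.\ $\Z^k$-action $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has sublinear recurrence.
\item[(b)] $T$ and all its extensions have $C^1$ models.
\item[(c)] The product of $T$ with the Bernoulli shift on $([0,1],\mathrm{Leb})^{\Z^k}$
has a Lipschitz model.
\end{enumerate}
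The manifold in \textup{(b)} can be taken to be a torus whose dimension depends only on $k$.
\end{thm}

For $k=1$ condition (a) always holds. For $k\geq2$, the theorem produces an action
without a differentiable model over every action which fails (a), and shows that there is
none among the actions which satisfy it.

Nearly all the work is in the implication (a)$\Rightarrow$(b). A smooth action can
distinguish only $e^{O(n)}$ orbit pieces over $Q_n$. Under (a), the values of a finite
partition at the visits to $A$ carry only $o(n)$ bits, but the positions of these visits
may carry much more than $n$ bits. In Section \ref{sec:symbolic} we embed $T$ in a
symbolic system of small complexity, which displays the right symbol at each visit
without displaying where the visits are. In Section \ref{sec:smooth} we embed that system
in a $C^1$ action. There the difficulty is to make the generators commute on the whole
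manifold.

Several of the tools are classical. The symbolic system is built by random coding, and
its time change is in the spirit of Katok's special representation theorem
\cite{K77,Sl23}. The $C^1$ action is a limit of conjugates of a fixed action, as in the
method of Anosov and Katok \cite{AK}. The implication (c)$\Rightarrow$(a) is a pointwise
version of the counting argument of \cite{KT,H12}, and the idea of labeling visits at
random is taken from \cite{H12}.

We do not know whether $C^1$ can be replaced by $C^2$ in Theorem \ref{thm:main}. It can be
replaced by $C^\infty$ under a slightly stronger hypothesis, which holds for instance if
$|R_n(A,x)|=O(n/\log^{1+\varepsilon}n)$.

\begin{thm}\label{thm:smooth}
If $\sum_n|R_n(A,x)|/n^2<\infty$ a.e., then $T$ has a $C^\infty$ model on a closed
$3$-manifold.
\end{thm}

Finally, we return to the invariant used in \cite{H12}. Let $\cP$ be a finite partition
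with exactly one atom of infinite measure, and call the complement of that atom the core.
Among the $u\in Q_n$ for which $T^ux$ or $T^uy$ is in the core, let $d_{\cP,n}(x,y)$ be the
proportion for which $T^ux$ and $T^uy$ lie in different atoms. Let
$N(A,d_{\cP,n},\varepsilon)$ be the least number of sets of $d_{\cP,n}$-diameter at most
$\varepsilon$ which cover all but an $\varepsilon$-fraction of $A$. The \emph{slow entropy} is
\[
\rho_{slow}(T,\mu)=\sup_{\cP}\lim_{\varepsilon\searrow0}\limsup_{n\to\infty}
\frac{\log\log N(A,d_{\cP,n},\varepsilon)}{\log n}\in[0,k],
\]
and it does not depend on $A$. Hochman proved that $\rho_{slow}>1$ rules out a Lipschitz
model provided that some non-trivial partition has smaller slow entropy than the action.
He left open whether this proviso can be dropped. It cannot, and slow entropy gives no
sufficient condition either.

\begin{thm}\label{thm:examples}
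Let $k\geq2$.
\begin{enumerate}
\item[(a)] There is an i.m.p.\ $\Z^k$-action by translations of $\T^k$ with $\rho_{slow}=k$.
\item[(b)] There is an i.m.p.\ $\Z^k$-action with $\rho_{slow}=0$ and $|R_n(A,x)|=O(n)$
which has no Lipschitz model.
\end{enumerate}
\end{thm}

These two theorems and the implication (c)$\Rightarrow$(a) are proved in Section
\ref{sec:examples}, which can be read independently.

\section{A symbolic model}\label{sec:symbolic}

In this section and the next, $T$ has sublinear recurrence. This property passes to
extensions, so to prove (a)$\Rightarrow$(b) it is enough to find a model for $T$ itself.

\subsection{Sparse sets and scales}

\begin{lem}\label{lem:sparse}
There are Borel sets $A_1,A_2,\ldots$ of finite measure such that a.e.\ point lies in all
but finitely many of them, and for each $j$,
\[
b_j(n):=\sup_{x\in\Omega}|R_n(A_j,x)|=o(n).
\]
\end{lem}

\begin{proof}
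Take sets $A_j'\nearrow\Omega$ of finite measure. By Egorov's theorem there is
$A_j\subseteq A_j'$ with $\mu(A_j'\setminus A_j)<2^{-j}$ on which
$|R_n(A_j',\cdot)|/n\to0$ uniformly. If $u\in R_n(A_j,x)$, then $T^ux\in A_j$ and
$R_n(A_j,x)\subseteq u+R_{2n}(A_j',T^ux)$.
\end{proof}

Fix also a refining sequence $\cP_j$ of finite Borel partitions which separates points.
Put
\[
L=7\cdot3^k,\qquad p=L+5,\qquad n_l=q^{2l}.
\]
Here $q\geq\max\{1000,2p+6\}$ is an odd integer which also exceeds an absolute constant
arising in Lemma \ref{lem:writing}. By a diagonal argument, choose integers $N_l$ with
\begin{equation}\label{eq:N}
N_0\geq2^{10},\qquad N_{l+1}\geq N_l^{q^2/2},\qquad \log N_l=o(n_l),\qquad
b_j(3n_l)=o(\log N_l)\ \text{ for each }j.
\end{equation}
The second and third conditions are compatible because $n_{l+1}/n_l=q^2$.

\subsection{Hierarchies}

The \emph{cells of level $l$} of the \emph{standard grid} are the cubes
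$n_l(c+[-\frac12,\frac12)^k)$, $c\in\Z^k$. As $q$ is odd, a cell of level $l\geq1$ is the
union of $q^{2k}$ cells of level $l-1$, its \emph{children}. A \emph{grid} is a nested
sequence of partitions of $\R^k$, the $l$-th of which is a translate of the standard one.
For a cell $C$ of level $l$ with center $o_C$, put
\[
\delta(C,u)=\|u-o_C\|/n_l,
\]
and call $C$ \emph{active} at $u$ if $\delta(C,u)\leq1$. At most $3^k$ cells of each level
are active at $u$. The parent of an active cell is active, and all sufficiently high
ancestors of any cell are active.

We shall choose integers $l_0<m_1<l_1<m_2<l_2<\cdots$. Put $M_j=n_{m_j}$, and call the
levels $l_1,l_2,\ldots$ \emph{special}. A \emph{label} for a cell of level $l_j$ consists of
a \emph{displacement} in $\{0,\ldots,M_j-1\}^k$, together with a \emph{mark} in $\cP_j$ for
each of the $(2n_{l_j})^k$ half-open cubes of side $1/2$ into which the cell divides. At
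other levels there is a single, trivial, label.

The \emph{words} of level $l$ are the elements of $W_l=\{1,\ldots,N_l\}$. To each word of
level $l\geq1$ we shall assign a \emph{content} in
\[
\widehat W_l=W_{l-1}^{\,q^{2k}}\times\{\text{labels of level }l\}.
\]
Different words may have the same content. A \emph{hierarchy} is a grid with a word in
each cell, such that the content of each word lists the words of the children. The
hierarchies form a compact metrizable space $\cH$, on which $\R^k$ acts: $X^uh$ is $h$
translated by $-u$.

The choices are made level by level. When we say that \emph{$l_j$ is large}, we mean large
in terms of $M_j$, $\cP_j$ and the choices at levels up to $l_{j-1}+1$. In particular we
assume $M_j^k|\cP_j|\leq n_{l_j}^{1/12}$.

The action $X$ has non-trivial eigenfunctions and $T$ need not have any, so we change
time. Fix a smooth $\beta\geq0$, supported in $(-1,1)^k$, whose integer translates sum to
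$1$. Let
\[
D_j(h,u)=\sum_{C\text{ of level }l_j}\beta\bigl((u-o_C)/n_{l_j}\bigr)\,d(C),
\]
where $d(C)$ is the displacement of $C$ in $h$. Only active cells contribute. We have
$\|D_j\|\leq M_j$, and $D_j(h,\cdot)$ is $2^{-j-1}$-Lipschitz if $l_j$ is large. Thus
\begin{equation}\label{eq:cocycle}
c(h,u)=u+\sum_{j\geq1}\bigl(D_j(h,u)-D_j(h,0)\bigr)
\end{equation}
is a cocycle over $X$, and $c(h,\cdot)$ is a homeomorphism of $\R^k$. Define an action $S$
of $\R^k$ by $S^{c(h,u)}h=X^uh$.

\begin{prop}\label{prop:symbolic}
The contents and the $m_j$ can be chosen so that, if the $l_j$ are large, there is an
injective Borel map $\pi$ from an invariant conull subset of $\Omega$ to $\cH$ with
$\pi T^v=S^v\pi$ for all $v\in\Z^k$.
\end{prop}

\subsection{Choosing the contents}

A \emph{prescription} specifies the word of a cell, or its displacement, or one of its
marks. A \emph{condition} on a cell of level $l$ is a set $\cC$ of prescriptions for the cell
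and its descendants, no two of which concern the same item. Let $\omega_l(\cC)$ be the
fraction of words in $W_l$ which satisfy $\cC$. If $\cC$ does not prescribe the word of the
cell itself, let $\widehat\omega_l(\cC)$ be the corresponding fraction of $\widehat W_l$.

\begin{lem}\label{lem:sampling}
If $l_0$ is large enough, the contents at each level $l>l_0$ can be chosen so that for all
conditions $\cC$ of the latter kind,
\begin{enumerate}
\item[(a)] if $\widehat\omega_l(\cC)\geq N_l^{-1/2}$ then $\omega_l(\cC)>0$;
\item[(b)] if $\omega_l(\cC)>0$ then
$\omega_l(\cC)\geq e^{-\varepsilon}\,\widehat\omega_l(\cC)^{1+\varepsilon}$, where
$\varepsilon=2^{-l}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $N_l$ contents independently and uniformly. Suppose that
$\widehat\omega_l(\cC)\geq N_l^{-1/(1+\varepsilon)}$. The expected number of words
satisfying $\cC$ is then at least $N_l^{\varepsilon/2}\geq2^{(q^2/4)^l}$. By Chernoff's
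bound, the probability that $\omega_l(\cC)<e^{-\varepsilon}\widehat\omega_l(\cC)$ is at most
$\exp(-\varepsilon^2N_l^{\varepsilon/2}/8)$.

There are $(n_l/n_i)^k$ descendants of level $i$, each with $\exp O(n_i^k\log 2n_i)$
possible sets of prescriptions. So for large $l$ there are at most $\exp(n_l^{k+1})$
conditions, and some choice avoids all these events. This proves (a), and also (b) for the
conditions considered. For the others, $\omega_l(\cC)>0$ implies
$\omega_l(\cC)\geq1/N_l>\widehat\omega_l(\cC)^{1+\varepsilon}$.
\end{proof}

We choose the contents in this way, and arbitrarily at levels up to $l_0$. Given $l_{j-1}$,
put $\kappa=3(1+\log N_{l_{j-1}})$, and use \eqref{eq:N} to choose $m_j$ with
\begin{equation}\label{eq:mj}
3^{k+1}\kappa\, b_j(3n_l)\leq\tfrac12\log N_l\qquad\text{for all }l\geq m_j.
\end{equation}
Then put $\kappa'=3(\kappa+\log(M_j^k|\cP_j|))$, and take $l_j$ so large that
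\begin{equation}\label{eq:lj}
3^{k+1}\kappa' b_j(3n_l)\leq\tfrac12\log N_l\qquad\text{for all }l\geq l_j.
\end{equation}

\subsection{Proof of Proposition \ref{prop:symbolic}}

Off an invariant null set, the orbit relation of $T$ is an increasing union of Borel
equivalence relations $E_0\subseteq E_1\subseteq\cdots$ with finite classes \cite{CFW}.
Passing to a subsequence, we may assume that
\[
B_j=\{x\in A_j\,:\,T^vx\text{ is $E_{j-1}$-equivalent to $x$ whenever }\|v\|\leq10n_{l_j}\}
\]
satisfies $\mu(A_j\setminus B_j)<2^{-j}$. Every point of some invariant conull set then lies
in $B_j$ for all large $j$. Using Borel transversals, choose Borel maps
$v_j:\Omega\to\Z^k$ with $v_j(T^vx)=v_j(x)+v$ whenever $x$ and $T^vx$ are $E_j$-equivalent.

We attach to each $E_j$-class a hierarchy $h_j$ on the standard grid. For $x$ in the class
we then define $u_j(x)\in\R^k$ as the unique solution of
\begin{equation}\label{eq:uj}
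u+\sum_{1\leq i\leq j}D_i(h_j,u)=v_j(x).
\end{equation}
Let $h_0$ be any fixed hierarchy on the standard grid.

Suppose that step $j-1$ is complete, and consider an $E_j$-class. On each $E_{j-1}$-class
inside it, $v_j-v_{j-1}$ is constant. Write this constant as $e+d$, with $e\in M_j\Z^k$ and
$d\in\{0,\ldots,M_j-1\}^k$. For each $x\in B_j$ in the smaller class, put
$u(x)=u_{j-1}(x)+e$ and make the following prescriptions:
\begin{enumerate}
\item each cell $C$ of level $l_{j-1}$ active at $u(x)$ has the word which $C-e$ has in $h_{j-1}$;
\item each cell of level $l_j$ active at $u(x)$ has displacement $d$;
\item the level $l_j$ mark of the small cube containing $u(x)$ is the atom $\cP_j(x)$.
\end{enumerate}
These are at most $3^{k+1}$ prescriptions per point. Note that
$\|u(x)-v_j(x)\|\leq\sum_{i\leq j}M_i\leq2M_j$. By the definition of $B_j$, no cell of level
at most $l_j$ is active at both $u(x)$ and $u(x')$ if $x,x'\in B_j$ come from different
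$E_{j-1}$-classes. If $x\neq x'$ come from the same class, then
$\|u(x)-u(x')\|\geq2/3$ by \eqref{eq:uj} for $j-1$. Hence no item is prescribed in two ways.

\begin{claim}
Some hierarchy on the standard grid satisfies all the prescriptions.
\end{claim}

\begin{proof}
Write $r=l_{j-1}$. For a cell $C$ of level $l\geq r$, let $\cC_C$ be the set of prescriptions
for $C$ and its descendants. Define $\kappa_r=\log N_r$ and
\[
\kappa_l+1=(1+2^{-l})(\kappa_{l-1}^*+1),
\]
where $\kappa^*_{l-1}=\kappa_{l-1}+\log(M_j^k|\cP_j|)$ if $l=l_j$, and
$\kappa^*_{l-1}=\kappa_{l-1}$ otherwise. Then $\kappa^*_{l-1}\leq\kappa$ for $l<l_j$, and
$\kappa^*_{l-1}\leq\kappa'$ for all $l$. We show by induction that
\[
\omega_l(\cC_C)\geq\exp(-\kappa_l|\cC_C|).
\]
This is clear if $l=r$ or $\cC_C$ is empty. Otherwise, the product structure of
$\widehat W_l$ and the inductive hypothesis give
$\widehat\omega_l(\cC_C)\geq\exp(-\kappa^*_{l-1}|\cC_C|)$. By Lemma \ref{lem:sampling}(b) it
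is enough to show that $\omega_l(\cC_C)>0$.

If $l\leq m_j$, all of $\cC_C$ comes from one $E_{j-1}$-class. In this case $C-e$ is a cell,
and its word in $h_{j-1}$ satisfies $\cC_C$. Now let $l>m_j$. A point $x$ contributes to
$\cC_C$ only if $C$ is active at $u(x)$, and then $\|v_j(x)-o_C\|\leq3n_l$. Thus
$|\cC_C|\leq3^{k+1}b_j(3n_l)$. By \eqref{eq:mj} and \eqref{eq:lj} we get
$\widehat\omega_l(\cC_C)\geq N_l^{-1/2}$, and Lemma \ref{lem:sampling}(a) applies.

The cells centered at the origin exhaust $\R^k$, so the claim follows by compactness.
\end{proof}

There are only countably many finite sets of prescriptions. Fixing one solution for each
solvable set defines $h_j$ in a Borel manner. Prescriptions (1) and (2) show that
$u_j(x)=u(x)$ for $x\in B_j$.

Let $\pi_j(x)=X^{u_j(x)}h_j$. If $x\in B_j$, then $\pi_j(x)$ and $\pi_{j-1}(x)$ have the same
cells up to level $m_j$, and the same words in the cells of level $l_{j-1}$ active at $0$
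and in their descendants. Hence $\pi(x)=\lim\pi_j(x)$ exists. For all large $j$ the level
$l_j$ mark of $\pi(x)$ at the origin is $\cP_j(x)$, so $\pi$ is injective.

Finally, let $x'=T^vx$. For large $j$ both points lie in $B_j$ and in the same
$E_{j-1}$-class. So $u=u_j(x')-u_j(x)$ is eventually constant, and $\pi(x')=X^u\pi(x)$. The
later steps do not change the active words of level at most $l_j$, so \eqref{eq:uj} gives
\[
u+\sum_{i\leq j}\bigl(D_i(\pi(x),u)-D_i(\pi(x),0)\bigr)=v
\]
for all large $j$. Thus $c(\pi(x),u)=v$, which means that $\pi(x')=S^v\pi(x)$. \qed

\section{Differentiable actions}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
If the $l_j$ are large, there are a $C^1$ action $\widetilde S$ of $\R^k$ on the torus
$M=\T^{5k+3q^k}$ and a continuous injection $\iota:\cH\to M$ with
$\iota S^v=\widetilde S^v\iota$.
\end{prop}

Pushing $\mu$ forward by $\iota\circ\pi$ then proves (a)$\Rightarrow$(b) in Theorem
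\ref{thm:main}.

Here is the plan. One factor of $M$, the clock, records the grid. The other coordinates
store the words of nearby cells, with higher levels stored at finer scales. As an orbit
approaches a cell, the word of that cell is read from its parent and written with a tiny
amplitude. It is then magnified until it can be read in turn. Since $\log N_l=o(n_l)$, the
rate of magnification tends to zero. Away from $\iota(\cH)$ a coordinate may lie between two
words, and reading it causes very large distortion. Lemma \ref{lem:switch} lets us suspend
the magnification wherever this happens.

Constants in $O(\cdot)$ may depend on $k$, $q$ and $(N_l)$, but not on $l$, the contents or
the special levels. The same goes for the phrase ``for large $l$''. The letter $K$ denotes
absolute constants.

\subsection{The clock}

We realize the space of grids by the familiar method of nested tubes (cf.\ \cite{BF}).

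\begin{lem}\label{lem:clock}
There are commuting $C^1$ vector fields $V_1,\ldots,V_k$ on $\T^{5k}$, invariant open sets
$U_0\supseteq U_1\supseteq\cdots$, equivariant maps $\theta_l:U_l\to\R^k/n_l\Z^k$, and
smooth invariant functions $\sigma_l:\T^{5k}\to[0,1]$, such that:
\begin{enumerate}
\item[(a)] $\theta_l$ is locally a coordinate projection, and
$\theta_{l+1}\equiv\theta_l\bmod n_l$;
\item[(b)] $\sigma_l$ has compact support in $U_l$, equals $1$ on $U_{l+1}$, and
$\|\sigma_l\|_{C^i}=O(n_l^{2i/3})$ for $i=1,2$;
\item[(c)] $(\theta_l)$ maps $\bigcap U_l$ homeomorphically onto
$\varprojlim\R^k/n_l\Z^k$.
\end{enumerate}
\end{lem}

\begin{proof}
By taking products we may assume $k=1$. We work in $\T\times\mathbb C^2$, with the maximum
norm on $\mathbb C^2$. The field will equal $\partial_t$ outside a small neighborhood of
$\T\times\{0\}$, so it can be transferred to $\T^5$. Let $\nu=1/(10q)$, $\Xi_0=0$ and
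$\Xi_l=2\pi\sqrt{-1}\operatorname{diag}(1,q)/n_l$. Put
\[
g_l(t)=\sum_{i=1}^l\nu^ie^{t\Xi_i}(1,1),\qquad
U_l=\{(t\bmod1,\ g_l(t)+w)\,:\,t\in\R/n_l\Z,\ |w|<5\nu^{l+1}\}.
\]
Suppose that $t\equiv t'$ modulo $n_{i-1}$ but not modulo $n_i$, where $1\leq i\leq l$. Then
\[
|g_l(t)-g_l(t')|\geq4\nu^i/q-3\nu^{i+1}>10\nu^{l+1}.
\]
So $(t,w)$ are coordinates on $U_l$, and we put $\theta_l=t$. Let $\sigma_l$ be a fixed bump
function of the moduli of the coordinates of $w/\nu^{l+1}$, equal to $1$ for
$|w|\leq2\nu^{l+1}$ and to $0$ for $|w|\geq4\nu^{l+1}$.

Start with $\partial_t$, and for $l=0,1,\ldots$ add the field $\sigma_l(\Xi_{l+1}-\Xi_l)w$ on
$U_l$. By induction, just before this addition the field on $U_l$ is $\dot t=1$,
$\dot w=\Xi_lw$. The $l$-th term has $C^1$ norm $O(1/n_l)$, so the series converges in $C^1$.
On $U_l\setminus U_{l+1}$ the limit preserves the moduli of the coordinates of $w$, so $U_l$
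and $\sigma_l$ are invariant. The bound in (b) holds because $10q\leq q^{4/3}$, and the
remaining assertions are immediate.
\end{proof}

We write $\omega$ for the clock coordinate. A function of $u\in\R^k$ with period $n_l\Z^k$ is
regarded as a function on $U_l$ through $u=\theta_l(\omega)$.

\subsection{Slots}

The \emph{color} of the standard cell centered at $n_lc$ is $c\bmod q$. It is determined by
the position of the cell in its parent. The cell of level $l$ and color $a$ nearest to $u$ is
called \emph{current}, and a cell is \emph{near} if $\delta(C,u)<p$. Active cells are near,
near cells are current, and the parent of a current cell is active. Let $\chi_l^a(u)$ be a
fixed smooth bump function of $(u-o_C)/n_l$, where $C$ is the current cell of color $a$. We
take it equal to $1$ if $\delta(C,u)\leq p+1$ and to $0$ if $\delta(C,u)\geq p+2$. It
vanishes around the points where the current cell changes.

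Apart from the clock, $M$ has three \emph{registers}. Each consists of one circle
coordinate, or \emph{slot}, for each color. Two of the registers are numbered modulo $2$,
and register $l$ will hold the words of level $l$. The third, $z$, will hold displacements.

Fix a smooth $\eta:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Given
small numbers $0<\rho\leq r$, a number $\Lambda\geq0$ and a function $J$, define two families
of diffeomorphisms supported in $(-3r,3r)$. The \emph{contraction} $B^\tau$,
$0\leq\tau\leq\Lambda$, is the solution map from time $0$ to time $\tau$ of
\[
\frac{d\xi}{d\tau}=Z(\tau,\xi):=-\lambda J(\xi/\lambda)\,\eta(\xi/r),\qquad
\lambda=e^{-\tau}\rho.
\]
The \emph{writing map} $F^v$ is the time $v$ map of the field
$(B^\Lambda)^{-1}_*\bigl(e^{-\Lambda}\rho\,\eta(\xi/r)\,\partial_\xi\bigr)$.

Let $Z_l,B_l,F_l$ be these objects for the parameters
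\[
\rho_l=N_l^{-3},\qquad r_l=N_l^{-2},\qquad \Lambda_l=q\log N_{l+1}\ \ (l\geq1),\qquad
\Lambda_0=0,
\]
and a fixed smooth $J$ with $J(\xi+1)=J(\xi)+1$ and $J=0$ on $[-\frac14,\frac14]$. Put
$\varepsilon_l=e^{-\Lambda_l}\rho_l/10$. By \eqref{eq:N} and direct differentiation,
\begin{equation}\label{eq:sizes}
\Lambda_l=o(n_l),\qquad 3/N_{l+2}<\varepsilon_l,\qquad |\partial_\xi Z_l|\leq K,\qquad
|Z_l|+|\partial_\tau Z_l|\leq Kr_l.
\end{equation}
For an integer $0\leq w\leq N_l$ and $|\zeta|\leq\varepsilon_l$, the curve
$e^{-\tau}\rho_lw+\zeta$ solves the equation, and $\partial_\xi Z_l=0$ along it. Therefore,
for $|\zeta|\leq\varepsilon_l$ and $0\leq v\leq N_l$,
\begin{equation}\label{eq:rigid}
B_l^\tau F_l^v(\zeta)=\zeta+e^{-\tau}\rho_lv\qquad\text{if }v\in\Z\text{ or }\tau=\Lambda_l.
\end{equation}

Let $\bar B_j,\bar F_j$ be the maps for the parameters $\bar\rho_j=n_{l_j}^{-3/4}$,
$\bar r_j=n_{l_j}^{-2/3}$, $\Lambda=\Lambda_{l_j}$ and $J(\xi)=\xi$. Then
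\begin{equation}\label{eq:z}
\bar B_j^\tau\bar F_j^v(\zeta)=e^{-\tau}(\zeta+\bar\rho_jv)\qquad
\text{for }|\zeta|\leq\bar\rho_j/4,\quad0\leq v\leq M_j^k.
\end{equation}
As the $l_j$ are large, we may assume $3\bar r_{j+1}\leq\bar\rho_j/4$.

Next, for each level $l\geq1$ and each position $i$ of a child, choose a smooth
$f_{l,i}:\R\to[0,N_{l-1}]$ as follows. Within $1/4$ of $w\in W_l$ it equals the $i$-th word in
the content of $w$, and within $1/4$ of any other integer it equals $0$. Between consecutive
integers, let these functions pass from one value to the next one at a time. Thus
\begin{equation}\label{eq:oneatatime}
\text{for each }\xi,\text{ at most one of the numbers }f_{l,i}(\xi)\text{ is not an integer.}
\end{equation}
We can arrange that they have compact support and $C^2$ norm $O(N_{l-1})$. For $l=l_j+1$,
number the displacements $0,\ldots,M_j^k-1$, and define $\bar f_{l,i}$ in the same way, using
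the number of the displacement of the $i$-th child.

\subsection{Suspending the contraction}

\begin{lem}\label{lem:switch}
For each $l\geq1$ and each color $b$ there is a smooth function $\gamma_l^b(u,t)\in[0,1]$ of
$u\in\R^k$ and of real variables $t=(t_C)$, indexed by the cells of level $l-1$, with the
following properties. Here $C'$ is the current cell of level $l$ and color $b$.
\begin{enumerate}
\item[(a)] $\gamma_l^b(u,\cdot)$ depends only on the $t_C$ with $\delta(C,u)\leq p-1$.
\item[(b)] $\gamma_l^b=0$ if $\delta(C',u)\leq p$.
\item[(c)] $\gamma_l^b=1$ if $\delta(C',u)\geq p+1$ and at most $3^k$ near cells have $t_C\neq0$.
\item[(d)] $\partial_u\gamma_l^b=0$ if $t_C=1$ for some active cell $C$.
\end{enumerate}
It is invariant under simultaneous translation of $u$ and $t$ by $qn_l\Z^k$, and its first and
second derivatives in $(u/n_{l-1},t)$ are $O(1)$.
\end{lem}

\begin{proof}
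Measure lengths in units of $n_{l-1}$. Let $G$ be the set of $u$ described in (b), which is a
union of cubes of side $2pq^2$. Write $\langle s\rangle=\min\{1,\max\{0,s\}\}$, and let
\begin{gather*}
m(u,t)=\max\Bigl\{\langle3-\dist(u,G)\rangle,\
\max_C\,\langle3t_C-1\rangle\langle3-\delta(C,u)\rangle\Bigr\},\\
\Gamma(u,t)=\sup_E\ \min_{u'\in E}m(u',t),
\end{gather*}
where $E$ ranges over the compact path-connected sets of diameter at least $L$ which contain
$u$. By stopping a path when it reaches distance $L$ from $u$, we may restrict to sets within
that distance. Hence $\Gamma(u,\cdot)$ depends only on the $t_C$ with $\delta(C,u)<L+3$.

Adjoining a segment to $E$ shows that $\Gamma$ is Lipschitz. Adjoining a cube to $E$ shows that
$\Gamma(\cdot,t)$ is constant on any cube on which $m(\cdot,t)=1$. In particular it is constant
on $\{\delta(C,\cdot)\leq2\}$ if $t_C\geq2/3$. Also $\Gamma=1$ within distance $2$ of $G$.
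Finally, $\Gamma(u,t)=0$ if $\dist(u,G)\geq L+3$ and at most $3^k$ of the relevant $t_C$
exceed $1/3$, because $3^k$ cubes of side $6$ cannot cover a connected set of diameter $L$.

Now let $\gamma_l^b$ be the convolution of $1-\Gamma$ with smooth probability densities of
radius $1/2$ in $u$ and of radius $1/4$ in each $t_C$. Properties (a)--(d) follow, since
$p=L+5$ and, in (c), $\dist(u,G)\geq q^2$.
\end{proof}

We write $\gamma_l^b(u)=\gamma_l^b(u,0)$ and put $\gamma_0^b=1$. Fix a smooth $1$-periodic
$\psi:\R\to[0,1]$ with $\psi=0$ within $1/8$ of $\Z$, and $\psi=1$ at distance at least $1/5$
from $\Z$.

\subsection{The conjugacies}

For $l\geq1$ we define a map $\Phi_l$ of $M$ which does not change the clock. Write $x$ for
register $l$ and $y$ for register $l-1$, and put
\[
s_l=\sigma_{l+1}(\omega)\prod_b\eta(N_lx^b)\prod_a\eta\bigl(y^a/(2r_{l-1})\bigr).
\]
The map $\Phi_l$ first replaces $y$ by $\tilde y$, and then $x$ by $\tilde x$, where
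\begin{align}
\tilde y^a&=F_{l-1}^{v^a}(y^a),&v^a&=s_l\,\chi_{l-1}^a(u)\,f_{l,i}(x^{b}/\rho_l),
\label{eq:write}\\
\tilde x^b&=B_l^{\tau^b}(x^b),&\tau^b&=s_l\,\Lambda_l\,\gamma_l^b(u,t).\label{eq:contract}
\end{align}
In \eqref{eq:write}, $i$ and $b$ are defined by the requirement that the current cell of level
$l-1$ and color $a$ is the $i$-th child of a cell of color $b$. In \eqref{eq:contract},
$t_C=\psi(\tilde y^a/\rho_{l-1})$ for $C$ of color $a$. If $l=l_j+1$ with $j\geq1$, then
$\Phi_l$ also replaces $z^a$ by
\begin{equation}\label{eq:zmap}
\tilde z^a=\bar B_j^{\bar\tau^a}\bar F_j^{\bar v^a}(z^a),\qquad
\bar v^a=s_l\,\chi^a_{l-1}(u)\,\bar f_{l,i}(x^b/\rho_l),\qquad
\bar\tau^a=\sigma_l\,\Lambda_{l-1}\,\gamma_{l-1}^a(u).
\end{equation}
None of these steps changes $s_l$. So they can be undone in turn, first for $x$ and then for
$y$ and $z$. Thus $\Phi_l$ is a $C^\infty$ diffeomorphism.

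Let $H_l=\Phi_1\circ\cdots\circ\Phi_l$. Since $|\partial_\xi Z_l|\leq K$, Gronwall's
inequality bounds the first two derivatives of $B_l$, $F_l$ and their inverses, parameters
included, by $O(e^{K\Lambda_l})$. The other ingredients of $\Phi_l$ satisfy the same bound. As
$\Lambda_l$ grows at least geometrically, the chain rule gives
\begin{equation}\label{eq:crude}
\|H_l^{\pm1}\|_{C^2}\leq e^{K\Lambda_l}\qquad\text{for large }l.
\end{equation}

For $P\in M$ write $P_l=H_l^{-1}P$, with $P_{-1}=P_0=P$. Thus $P_{l-1}=\Phi_lP_l$. In the
notation above, the open set
\[
O_l=\{\omega\in U_{l+1},\ \|x\|<3/N_l,\ \|y\|<6r_{l-1}\}
\]
is $\Phi_l$-invariant and contains the support of $s_l$, and $s_{l-1}=1$ on it. Say that level
$l$ is \emph{on} at $P$ if $P_l\in O_l$, or equivalently $P_{l-1}\in O_l$. In that case every
level $1\leq i<l$ is on, and $s_i(P_i)=1$. Say that level $l$ is \emph{clear} at $P$ if
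$\psi(\xi/\rho_l)<1$ for each slot $\xi$ of register $l$ of $P_l$ whose current cell is active.
Both conditions are open.

\begin{lem}\label{lem:clear}
Suppose that level $l$ is on and level $l-1$ is clear at $P$. Then the following hold in a
neighborhood of $P$, for $0\leq i\leq l-2$.
\begin{enumerate}
\item[(a)] In $\Phi_{i+1}$ we have $v^a=\chi_i^a(u)w_i^a$ with constant integers $w_i^a$, and
similarly for $\bar v^a$.
\item[(b)] Level $i$ is clear, and in $\Phi_{i+1}$ we have $\tau^b=\Lambda_{i+1}\gamma_{i+1}^b(u)$.
\item[(c)] Slot $a$ of register $i$ of $P_{i-1}$ equals
$\zeta+e^{-\Lambda_i\gamma_i^a(u)}\rho_i\chi_i^a(u)w_i^a$, where $\zeta$ is the same slot of
$P_{i+1}$, and $|\zeta|<\varepsilon_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) by downward induction. Level $i+1$ is clear, and \eqref{eq:write} and
\eqref{eq:zmap} read only active slots. So the functions $f$ and $\bar f$ are evaluated within
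$1/5$ of integers. As $s_{i+1}=1$, this gives (a). Level $i+2$ is on, so
$|\zeta|<\varepsilon_i$ by \eqref{eq:sizes}. For a near cell $C$ of color $a$ we have
$\chi_i^a=1$, and \eqref{eq:rigid} with $\tau=0$ gives $t_C=0$. This proves (b).

If $\chi_i^a(u)\neq1$, then $\gamma_i^a(u)=1$ by Lemma \ref{lem:switch}(c). So
\eqref{eq:rigid} applies to every slot, and gives (c).
\end{proof}

\subsection{Analysis}

Fix one of the clock fields $V$, regarded as a field on $M$, and let $\partial$ be the
corresponding partial derivative in $u$. Then
\begin{equation}\label{eq:series}
(H_m)_*V=V+\sum_{l=1}^m(H_{l-1})_*Y_l,\qquad Y_l=(\Phi_l)_*V-V.
\end{equation}
Since the $\sigma_l$ are invariant, $Y_l$ is obtained by applying $\partial$ to
\eqref{eq:write}--\eqref{eq:zmap} with $x,y,z$ and the $\sigma_l$ held fixed. For near cells
$\partial v^a=0$, so $\partial\tau^b=s_l\Lambda_l(\partial\gamma_l^b)(u,t)$, with no
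contribution from $t$.

Write $Y_l=Y_l^w+Y_l^c+Y_l^z$. Here $Y_l^w$ consists of the terms containing $\partial v^a$ or
$\partial\bar v^a$, $Y_l^c$ of those containing $\partial\tau^b$, and $Y_l^z$ of those containing
$\partial\bar\tau^a$. In estimating the derivative of a term it is enough, by continuity, to
consider points where this factor is non-zero.

\begin{lem}\label{lem:writing}
$\|(H_{l-1})_*Y_l^w\|_{C^1}\leq1/N_l$ for large $l$.
\end{lem}

\begin{proof}
Consider a point where $\partial v^a\neq0$. Level $l$ is on, so $s_{l-1}=1$ nearby. The current
cell of level $l-1$ and color $a$ has $\delta>p+1$. It is not active, so $\Phi_{l-1}$ does not
read the slot $y^a$.

We claim that $\Phi_{l-1}$ applies the full contraction $B_{l-1}^{\Lambda_{l-1}}$ to this slot.
The register into which $\Phi_{l-1}$ writes has norm less than $\varepsilon_{l-2}$. So by
\eqref{eq:rigid}, a near cell $C$ of level $l-2$ has $t_C=0$ unless the value written for it is
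not an integer. By \eqref{eq:oneatatime} this happens for at most one child of each of the at
most $3^k$ active parents. The claim follows from Lemma \ref{lem:switch}(c).

By the definition of $F_{l-1}$, the push-forward of our term by $\Phi_{l-1}$ is therefore
\begin{equation}\label{eq:pushed}
e^{-\Lambda_{l-1}}\rho_{l-1}\,s_l\,\partial\chi^a_{l-1}\,f_{l,i}(x^b/\rho_l)\,
\eta(y^a/r_{l-1})\,\partial_{y^a},
\end{equation}
where $y$ is evaluated at $P_{l-2}$ and $x$ at $P_{l-1}$. Here we have used that $\Phi_l$ does
not change the active slot $x^b$, and that neither $\Phi_l$ nor $B_{l-1}$ changes $s_l$.

The register $x(P_{l-1})$ is recovered from $P_{l-2}$ by inverting maps $F_{l-2}^v$. Their
parameters depend only on $u$ and on active slots of $y$, which $\Phi_{l-1}$ does not change.
So $x(P_{l-1})$ has $C^1$ norm at most $e^{K\Lambda_{l-2}}$ as a function of $P_{l-2}$. Recall
that $e^{-\Lambda_{l-1}}=N_l^{-q}$ and $e^{\Lambda_{l-2}}=N_{l-1}^q\leq N_l^{2/q}$. Pushing
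\eqref{eq:pushed} forward by $H_{l-2}$ and using \eqref{eq:crude}, we obtain the bound
\[
N_l^{5-q}e^{K\Lambda_{l-2}}\leq N_l^{5-q+2K/q}\leq N_l^{-2},
\]
provided $q$ exceeds an absolute constant.

If $\partial\bar v^a\neq0$, then $\bar\tau^a=\Lambda_{l-1}$. So the corresponding term has the
form \eqref{eq:pushed}, with $z^a,\bar\rho_j,\bar r_j,\bar f$ in place of
$y^a,\rho_{l-1},r_{l-1},f$. As $\Phi_{l-1}$ does not involve $z$, the same bound holds. Now sum
over $a$.
\end{proof}

\begin{lem}\label{lem:contraction}
The series $\sum_l(H_{l-1})_*Y_l^c$ converges in $C^1$.
\end{lem}

\begin{proof}
We have $Y_l^c=\sum_b\partial\tau^b\,Z_l(\tau^b,x^b)\,\partial_{x^b}$, where $x$ is register
$l$ of $P_{l-1}$. Put
\[
e_l(P)=\max_b|\partial\tau^b\cdot\partial_\xi Z_l(\tau^b,x^b)|.
\]
Then $\sup e_l=O(\Lambda_l/n_l)\to0$.

Suppose that some $\partial\tau^b\neq0$ at $P$. Then level $l$ is on, and level $l-1$ is clear
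by Lemma \ref{lem:switch}(d). By Lemma \ref{lem:clear}, near $P$ we have
\[
x(P_{l-1})=x(P)-g(u),\qquad y(P_{l-2})=y(P)-g'(u),
\]
for functions $g,g'$ of $u$ alone whose derivatives are $O(\sum r_i)=O(1)$. Moreover
$y(P_{l-2})$ and $z(P_i)$, $i<l$, are locally independent of $x(P_{l-1})$. So $H_{l-1}$ carries
$\partial_{x^b}$ to itself.

The functions $\tau^b$ and $\partial\tau^b$ depend on $y(P_{l-1})$ only through near slots and
through the cutoff in $s_l$. Neither is changed by $\Phi_{l-1}$, so we may substitute
$y(P_{l-2})$. As functions of $P$, they therefore have derivatives
$O(\Lambda_l(N_l+N_{l-1}^3+n_l))=O(\Lambda_lN_l)$. By \eqref{eq:sizes}, the field
$(H_{l-1})_*Y_l^c$ and its derivative at $P$ are bounded by
\begin{equation}\label{eq:pointwise}
O\bigl(e_l(P)+r_l\Lambda_lN_l\bigr)=O\bigl(e_l(P)+N_l^{-1/2}\bigr).
\end{equation}

At such a point $e_i(P)=0$ for all $1\leq i\leq l-2$. Indeed, consider slot $a$ at level $i$. If
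$\chi_i^a=1$, then by Lemma \ref{lem:clear}(c) the slot lies on one of the curves along which
$\partial_\xi Z_i=0$. If $\chi_i^a\neq1$, then $\gamma_i^a=1$ near $u$, and $\partial\tau^a=0$.

Thus at each point at most two of the $e_l$ are non-zero. By \eqref{eq:pointwise}, the sum over
any range of indices $l\geq m$ has $C^1$ norm
$O(\sup_{l\geq m}\Lambda_l/n_l+N_m^{-1/2})$, which tends to $0$.
\end{proof}

It remains to treat $Y_l^z$, which vanishes unless $l=l_j+1$. In that case
\[
Y_l^z=-\sum_a\partial\bar\tau^a\,z^a\,\eta(z^a/\bar r_j)\,\partial_{z^a}.
\]
Since $\bar r_j\|\sigma_l\|_{C^1}=O(1)$, its $C^1$ norm is $O(\Lambda_{l_j}/n_{l_j})$. It involves
only $\omega$ and $z$, so it is unchanged by $\Phi_i$ for $l_{j-1}+1<i\leq l_j$. Hence
\begin{equation}\label{eq:zfield}
\|(H_{l_j})_*Y^z_{l_j+1}\|_{C^1}\leq K_j\,\Lambda_{l_j}/n_{l_j}.
\end{equation}
Here and below, $K_j$ depends only on $M_j$ and the choices up to level $l_{j-1}+1$. By taking
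$l_j$ large, we can make the right-hand side as small as we wish.

Thus \eqref{eq:series} converges in $C^1$ for each $V=V_i$. The flows of $(H_m)_*V_i$,
$1\leq i\leq k$, commute, and hence so do the flows of the limits $\widetilde X_i$. These
generate a $C^1$ action $\widetilde X$ of $\R^k$ on $M$.

\subsection{Completion of the construction}

For $h\in\cH$, let $\omega(h)\in\bigcap U_l$ record the position of the origin in the grid of
$h$. Let $w_l^a(h)$ be the word in the cell of level $l$ and color $a$ which is current at the
origin. Let $G_m(h)\in M$ have clock $\omega(h)$, slots $\rho_mw_m^a(h)$ in register $m$, and
all other slots $0$.

At $H_mG_m(h)$, level $m+1$ is on and level $m$ is clear. By Lemma \ref{lem:clear} and
\eqref{eq:z}, these points converge uniformly to a point $\iota(h)$. Its slot $a$ in register
$e\in\{0,1\}$, and its slot $z^a$, are respectively
\begin{equation}\label{eq:iota}
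\sum_{l\equiv e\ (2)}\exp(-\Lambda_l\gamma_l^a)\,\rho_l\,\chi_l^a\,w_l^a(h)
\qquad\text{and}\qquad
\sum_{j\geq1}\exp\Bigl(-\sum_{1\leq i\leq j}\Lambda_{l_i}\gamma^a_{l_i}\Bigr)
\bar\rho_j\,\chi^a_{l_j}\,\bar w_j^a(h),
\end{equation}
where $\bar w_j^a(h)$ is the number of the displacement of $w^a_{l_j}(h)$. In particular $\iota$
is continuous.

\begin{claim}
$\iota$ is injective, and $\iota X^u=\widetilde X^u\iota$.
\end{claim}

\begin{proof}
The clock determines the grid. Suppose that $h\neq h'$ have the same grid, and let $l$ be the
least level at which they differ in a cell active at $0$. They agree in all current cells of
level at most $l-2$, because the parents of these cells are active. So by \eqref{eq:iota} some
slot of $\iota(h)$ and $\iota(h')$ differs by at least $\rho_l-\sum_{i\geq l+2}r_i>0$.

Under the action generated by the $(H_m)_*V_i$, the orbit of $H_mG_m(h)$ is obtained by moving
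the clock of $G_m(h)$ and applying $H_m$. If $\|u\|\leq n_m$, the cells of level $m$ active at $u$
are current at $0$. So Lemma \ref{lem:clear} shows that the point of this orbit at time $u$ is
given by \eqref{eq:iota} for $X^uh$, up to an error which tends to $0$ as $m\to\infty$.
\end{proof}

Finally, we extend the time change \eqref{eq:cocycle} to $M$. Let $d_j:\R\to\R^k$ be a smooth
compactly supported function, depending only on $M_j$, which equals displacement number $i$
within $1/4$ of $i$. Put $n=n_{l_j}$ and
\[
\Delta_j(P)=\sigma_{l_j+1}(\omega)\sum_a\beta\bigl((u-o_{C_a})/n\bigr)\,
d_j\bigl(z^a(P_{l_j})/\bar\rho_j\bigr),
\]
where $C_a$ is the current cell of level $l_j$ and color $a$. This is a smooth function on $M$,
and $\Delta_j(\iota h)=D_j(h,0)$ by \eqref{eq:z}. Since $z(P_{l_j})=z(P_{l_{j-1}+1})$, we have
$\|\Delta_j\|_{C^2}\leq K_jn^{3/2}$.

\begin{claim}
If the $l_j$ are large, then $\sum_{i,j}\|\widetilde X_i\Delta_j\|_{C^1}\leq1/2$.
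\end{claim}

\begin{proof}
Write $\widetilde X_i$ as $(H_{l_j})_*V_i$ plus the terms of \eqref{eq:series} with $l>l_j$. The
first field differentiates only $\beta$, and contributes a function of $C^1$ norm at most
$K_jn^{-1}(n^{2/3}+n^{3/4})$. By Lemma \ref{lem:writing}, the $Y_l^w$ contribute at most
$K_jn^{3/2}\sum_{l>l_j}1/N_l$. Both bounds tend to $0$ as $l_j\to\infty$.

The $Y_l^c$ contribute nothing, since they do not move $z(P_{l_j})$, as we saw in the proof of
Lemma \ref{lem:contraction}. Neither does $Y^z_{l_j+1}$, since it moves only slots whose current
cell is not active. The contribution of $Y^z_{l_{j'}+1}$, for $j'>j$, is made as small as we wish
by \eqref{eq:zfield}, because $l_{j'}$ is chosen after $\Delta_j$ is known.
\end{proof}

It follows that
\[
\tilde c(P,u)=u+\sum_j\bigl(\Delta_j(\widetilde X^uP)-\Delta_j(P)\bigr)
=u+\int_0^1\sum_{i,j}u_i\,(\widetilde X_i\Delta_j)(\widetilde X^{tu}P)\,dt
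\]
is a $C^1$ cocycle whose derivative in $u$ is within $1/2$ of the identity. By the implicit
function theorem, $\widetilde S^{\tilde c(P,u)}P=\widetilde X^uP$ defines a $C^1$ action. As
$\tilde c(\iota h,u)=c(h,u)$, we have $\iota S^v=\widetilde S^v\iota$. This proves Proposition
\ref{prop:smooth}. \qed

\section{Lipschitz actions, flows and examples}\label{sec:examples}

\subsection{The obstruction}

The implication (b)$\Rightarrow$(c) of Theorem \ref{thm:main} is immediate, and we now prove
(c)$\Rightarrow$(a). Suppose that (a) fails. The function $\limsup|R_n(A,x)|/n$ is invariant, so
there is $c>0$ such that a.e.\ $x$ satisfies $|R_n(A,x)|\geq cn$ for infinitely many $n$. Let
$T'$ be the product action on $\Omega\times[0,1]^{\Z^k}$, and suppose that it has a Lipschitz
model, with metric $d$.

Fix $m$, and give $(x,\xi)$ the symbol $\lceil m\xi_0\rceil$. By inner regularity of finite
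measures, there are $\tau>0$ and a set $A'\subseteq A\times[0,1]^{\Z^k}$ of measure greater than
$\frac23\mu(A)$ in which points with different symbols are more than $\tau$ apart.

The Lipschitz constant of $T'^u$ is at most exponential in $\|u\|$, and the box dimension is
finite. So there is $K$, independent of $m$ and $\tau$, such that for large $n$ the model is
covered by $e^{Kn}$ sets whose images under each $T'^u$, $u\in Q_n$, have diameter at most
$\tau$. For each of these sets there is a function $Q_n\to\{1,\ldots,m\}$ which, for every point
of the set, gives the correct symbol at every visit to $A'$.

By the ratio ergodic theorem, for a.e.\ $(x,\xi)$ and all large $n$, one of these $e^{Kn}$
functions agrees with $u\mapsto\lceil m\xi_u\rceil$ on at least half of $R_n(A,x)$. For fixed
$x$, the probability of this event is at most
\[
e^{Kn}\bigl(2/\sqrt m\bigr)^{|R_n(A,x)|}.
\]
If $m$ is large, this tends to $0$ along the $n$ with $|R_n(A,x)|\geq cn$. This contradiction
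completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Reduction to a flow}

We prove Theorem \ref{thm:smooth} by projecting the return set in a random direction, as in
Marstrand's theorem \cite{Ma}. We use two results from Borel dynamics. Every free Borel flow is a
special flow whose roof takes only the values $1$ and $\sqrt2$ \cite{Sl19}. Every Borel
automorphism without invariant probability measures has a two-set generator \cite{H19}.

Let $R(x)=\bigcup_nR_n(A,x)$. The hypothesis says that
$\sum_{0\neq u\in R(x)}1/\|u\|<\infty$ a.e. Choose $\alpha$ uniformly in $[-1,1]^k$, and put
$b(x,t)=\#\{u\in R(x):|\alpha\cdot u|\leq t\}$. Then
\[
\mathbb E\,\frac{b(x,t)}t\leq\sum_{u\in R(x)}\min\Bigl\{\frac1t,\frac1{\|u\|}\Bigr\}
\longrightarrow0\qquad(t\to\infty).
\]
By Fatou's lemma and Fubini's theorem, we can fix $\alpha$ with rationally independent
coordinates and an invariant conull Borel set $\Omega_0$ on which $R(x)\neq\emptyset$, all the
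$b(x,t)$ are finite, and $\liminf_{t\to\infty}b(x,t)/t=0$.

Let $Y$ be the quotient of $\Omega_0\times\R$ by $(T^ux,t)\sim(x,t+\alpha\cdot u)$. Each class
meets $A\times\R$, and meets each $A\times[-t,t]$ in a finite set. So there is a Borel
transversal, and $Y$ is standard. The flow $\varphi_s[x,t]=[x,t+s]$ is free. The map
$x\mapsto[x,0]$ is injective and carries $T^u$ to $\varphi_{\alpha\cdot u}$.

Every orbit visits the image of $A\times[0,1]$ with lower frequency zero, and countably many
translates of that image cover $Y$. By the ergodic theorem, $\varphi$ has no invariant
probability measure. Represent it with roof values $1$ and $\sqrt2$. The base has no invariant
probability measure either, so it has a four-set generator which determines the roof.

Now take a $C^\infty$ diffeomorphism of the $2$-sphere with a four-symbol horseshoe, and a smooth
positive function equal to $1$ on two of the symbols and to $\sqrt2$ on the other two. The
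suspension is a $C^\infty$ flow on a closed $3$-manifold, and $\varphi$ embeds in it. Its time
$\alpha\cdot u$ maps give the required model. \qed

\subsection{Translations with full slow entropy}\label{sub:translations}

Both examples in Theorem \ref{thm:examples} come from the following form of cutting and
stacking. Let $A=\prod_{j\geq1}I_j$ be a product of finite sets, with the product of the uniform
measures. Let $\phi(c,c')\in\Z^k$ be a Borel cocycle, defined when $c$ and $c'$ differ in finitely
many coordinates, and non-zero for $c\neq c'$. Let $\Omega$ be the quotient of $A\times\Z^k$ by
$(c',v)\sim(c,v+\phi(c,c'))$, and identify $A$ with the image of $A\times\{0\}$. Translation in
the second coordinate is a free action, and the measure on $A$ extends to an ergodic invariant
$\sigma$-finite measure $\mu$. The return times of $c$ to $A$ are the vectors $\phi(c,c')$. If
they have lower density zero, then $\mu$ is infinite.

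For part (a), choose powers of two $q_1=2,m_1,q_2,m_2,\ldots$ such that, with
$I_j=\{0,\ldots,m_j-1\}^k$,
\[
m_j\geq q_j^{\,j},\qquad m_{j+1}\geq2^{|I_j|},\qquad q_{j+1}\geq100\,m_jq_j^2.
\]
Fix maps $\epsilon_j:I_{j+1}\to\{0,1\}^{I_j}$ whose fibers have equal size. With $e_1$ the first
basis vector, put
\[
d_j(c)=2c_j+\epsilon_j(c_{j+1})(c_j)\,e_1,\qquad
\phi(c,c')=\sum_jq_j\bigl(d_j(c')-d_j(c)\bigr).
\]
The digit $d_j(c)\in[0,2m_j)^k$ determines $c_j$. If $c$ and $c'$ agree beyond coordinate $j$,
then $\|\phi(c,c')\|<2m_jq_j$. Otherwise $\|\phi(c,c')\|>q_{j+1}/2$. So the return times have
lower density zero, and we obtain an i.m.p.\ action.

\begin{claim}
$\rho_{slow}=k$.
\end{claim}

\begin{proof}
Let $\cP=\{A,\Omega\setminus A\}$ and $n=2m_jq_j$. Up to translation by
$\sum_{i\leq j}q_id_i(c)$, the set $R_n(A,c)$ is a union of clusters of equal cardinality, one
for each $a\in I_j$. The shape of a cluster depends only on $a$, and the cluster occupies one of
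two disjoint positions according to the bit $\epsilon_j(c_{j+1})(a)$.

Suppose that $c$ and $c'$ have the same first $j$ coordinates and the same digit $d_j$. Then the
two translations agree, so $d_{\cP,n}(c,c')$ is at least the normalized Hamming distance between
$\epsilon_j(c_{j+1})$ and $\epsilon_j(c'_{j+1})$. Given the first $j$ coordinates, $d_j$ has two
possible values. By Hoeffding's inequality, a subset of $A$ of diameter at most $1/4$ therefore
has measure at most $2e^{-|I_j|/8}$. So $N(A,d_{\cP,n},\frac14)\geq\frac38e^{|I_j|/8}$, and
$|I_j|=n^{k-o(1)}$.
\end{proof}

Let $\alpha=\sum_j1/q_j$, and define $\Pi:\Omega\to\T^k$ by
\[
\Pi[c,v]=\alpha v+\sum_j\alpha q_jd_j(c)\bmod\Z^k.
\]
Since $\dist(\alpha q_j,\Z)\leq2q_j/q_{j+1}$, the series converges in $\T^k$. The map is well
defined and carries $T^u$ to translation by $\alpha u$. The next claim completes the proof of
Theorem \ref{thm:examples}(a).

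\begin{claim}
$\Pi$ is injective.
\end{claim}

\begin{proof}
Suppose $\Pi[c,v]=\Pi[c',v']$, and put $u_J=v-v'+\sum_{j\leq J}q_j(d_j(c)-d_j(c'))$. Then
\[
\dist(\alpha u_J,\Z^k)\leq\sum_{j>J}\frac{4m_jq_j}{q_{j+1}}\leq\frac1{10q_{J+1}}.
\]
For large $J$ we have $\|u_J\|<q_{J+1}$. The number $\sum_{j\leq J+1}1/q_j$ has exact denominator
$q_{J+1}$. So $u_J\neq0$ would give
$\dist(\alpha u_J,\Z^k)\geq1/q_{J+1}-2q_{J+1}/q_{J+2}$, which is impossible. Hence $u_J=0$ for all
large $J$. It follows that $c_j=c'_j$ for large $j$, and $v=v'+\phi(c,c')$.
\end{proof}

\subsection{Zero slow entropy without a model}

For Theorem \ref{thm:examples}(b) we use the construction of Section \ref{sub:translations} with
$I_j\subseteq\Z^k$ and $\phi(c,c')=\sum_j(c_j'-c_j)$. Let $p_j=\prod_{i\leq j}|I_i|$. Let $d_j$ be a
multiple of $p_j$ which is at least $2^{p_j}$ and at least $\sum_{i\leq j}\diam I_i$, starting
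from $p_0=1$ and $d_0=2$. Given $d=d_{j-1}$, put $m=d/p_{j-1}$ and
\[
G_j=3d\cdot\bigl(\{1,\ldots,m\}^2\times\{0\}^{k-2}\bigr).
\]
Let $I_j$ consist of $G_j$ and $jm^2$ further points. This determines $p_j$, and we place the
further points at distance more than $\max\{3d,2^{p_j+1}\}$ from each other and from $G_j$.

If $c$ and $c'$ last differ in coordinate $i$, then $\|\phi(c,c')\|\geq2d_{i-1}$. So for
$d_{j-1}\leq n<d_j$,
\[
|R_n(A,c)|\leq p_{j-1}\cdot\#\{a\in I_j:\|a-c_j\|\leq2n\}.
\]
If $n\geq2^{p_j}$ or $c_j\notin G_j$, this is at most $\log_2n$. Otherwise it is at most
$p_{j-1}\cdot m\cdot3n/d=3n$. In particular $\mu$ is infinite. Since $c_j\in G_j$ has probability
$1/(j+1)$, we also get
\begin{equation}\label{eq:log}
\mu\{c\in A\,:\,|R_n(A,c)|>\log_2n\}\longrightarrow0.
\end{equation}

On the other hand, the events $c_j\in G_j$ are independent, so almost surely infinitely many of
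them occur. When $c_j\in G_j$ and $n=4dm$, we have $|R_n(A,c)|\geq p_{j-1}m^2=n/4$. Thus the
recurrence is not sublinear. By Theorem \ref{thm:main}, the product $T'$ of this action with the
Bernoulli shift on $[0,1]^{\Z^k}$ has no Lipschitz model.

Finally, let $\cP$ be a finite partition for $T'$ whose core has finite measure. By
\eqref{eq:log} and the ratio ergodic theorem, all but an $o(1)$-fraction of the points of
$A\times[0,1]^{\Z^k}$ visit the core $O(\log n)$ times in $Q_n$. These points have at most
$\exp O(\log^2n)$ different $\cP$-names over $Q_n$. So $T'$ has slow entropy zero, and Theorem
\ref{thm:examples} is proved. \qed

\end{document}
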